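\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}

\title{The third level of the qubit Clifford hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the third level of the Clifford hierarchy for any number $n$
of qubits: it consists exactly of the logical gates induced between
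stabilizer codes by one explicit gate. We find the optimal bound for the
level of the inverse of a third-level gate. We also give an asymptotic
formula for the number of these gates, and show that almost all of them
are semi-Clifford.
\end{abstract}

\tableofcontents

\section*{Introduction}

A quantum gate can be studied by itself, through the way it conjugates
Pauli operators, or as the action of a larger gate on encoded information.
The first point of view led Gottesman and Chuang \cite{GC} in 1999 to the
Clifford hierarchy $\CC_1\subset\CC_2\subset\CC_3\subset\cdots$, whose
elements can be performed fault-tolerantly by teleportation. The first two
levels are the Pauli and Clifford groups. The third contains the gates
usually added to reach universality. It is not a group, and the problem of
saying which gates it contains, and how many, has remained open (it is the
first case of Question~1 in \cite{dSL}).

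Several parts of the answer are available. The diagonal gates of every
level are known \cite{CGK}, and so is the whole hierarchy for one qubit
\cite{dSL}. Zeng, Chen and Chuang \cite{ZCC} conjectured that a
third-level gate is semi-Clifford, i.e.\ diagonal up to Clifford factors.
This holds for at most six qubits, the last cases being due to Wang and
Zhang \cite{WZ}, and fails for seven by an example of Gottesman and Mochon
\cite{BS}. Beigi and Shor \cite{BS} showed that a third-level gate is, up
to Clifford factors, a permutation matrix times a diagonal matrix; this
remains true at level four \cite{MSD} but not at level five \cite{dSL2}.
The closest work to ours is that of He, Robitaille and Tan \cite{HRT}, who
describe the third-level permutation matrices by means of commutative
algebras. A cohomological description of the third level is given in
\cite{Af}.

Here we take the second point of view. Let $\Pi_n$ be the permutation gate
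on $2^n-1$ qubits attached to the free algebra on $n$ generators, and let
$T=\operatorname{diag}(1,e^{i\pi/4})$. We prove that an $n$-qubit gate is
in the third level if and only if it is the logical action of
$\Pi_n\otimes T^{\otimes(n+1)}$ between two stabilizer codes. The main
step is to find all the diagonal factors which can accompany a third-level
permutation. We also prove that the number of third-level gates, up to
phase, is asymptotic to
\[
2^{(n^3+6n^2+17n)/6}\prod_{i=1}^n(2^i+1)(4^i-1),
\]
and that the proportion of those which are not semi-Clifford is at most
$2^{-n^2/2+O(n)}$. Our description produces every gate, but not in a
unique way; we do not list the classes modulo Clifford factors, a task
which would include classifying all cubic forms over $\FF$.

The method comes from the paper of Cahen, Gutt, Richard and Schwachh\"ofer
on extrinsic symplectic symmetric spaces \cite{CGRS}. There a transitive
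family of affine maps is encoded by a linear map $\Lambda$ with
$\Lambda(x)y=\Lambda(y)x$, systems of quadratic Hamiltonians are obtained
from associative products compatible with a symplectic form, and a
quantization is induced from that of the ambient space. We follow this
scheme over $\FF$, where Clifford gates replace quadratic Hamiltonians.
There is one essential difference. In \cite{CGRS} triple products vanish,
because a real endomorphism which is both self-adjoint and skew-adjoint is
zero. Over $\FF$ the two conditions agree, and arbitrarily long products
survive.

Section~\ref{sec:def} contains the definitions and attaches an algebra and
a phase function to a third-level gate. The gates $\Pi_d$ are described in
section~\ref{sec:ex}. In section~\ref{sec:eq} we solve the equations for
the phase on a free algebra, and in section~\ref{sec:main} we deduce the
characterization of the third level. Section~\ref{sec:inv} deals with
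inverses and section~\ref{sec:count} with the enumeration.

\section{Definitions and elementary properties}\label{sec:def}

Let $\HH_n$ be the Hilbert space with orthonormal basis $\ket y$,
$y\in\FF^n$; a gate is a unitary operator. For
$x=(a,\xi)\in V=\FF^n\oplus\FF^n$ put $W(x)=X^aZ^\xi$, where
$X^a\ket y=\ket{y+a}$ and $Z^\xi\ket y=(-1)^{\xi\cdot y}\ket y$. The rule
$W(x)W(x')=(-1)^{\omega(x,x')}W(x')W(x)$ defines a symplectic form
$\omega$ on $V$. The Pauli group $\CC_1$ consists of the unitary multiples
of the $W(x)$, and
\[
\CC_{k+1}=\{U \mid UPU^{-1}\in\CC_k\ \text{ for all }P\in\CC_1\}.
\]
We shall use the following standard facts \cite{GC,ZCC}. The Clifford
group $\CC_2$ maps onto $\operatorname{Sp}(V)$ with kernel $\CC_1$. Each
level is stable under multiplication on either side by Pauli gates and,
for $k\ge2$, by Clifford gates. The $W(x)$ form a basis of
$\operatorname{End}\HH_n$ and transform under conjugation by $\CC_1$
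according to distinct characters. Thus a space of operators which is
stable under this conjugation is spanned by Pauli gates.

\begin{definition}
An \emph{encoding} is a map $\HH_n\to\HH_N$ of the form
$\psi\mapsto C(\ket{0}\otimes\psi)$, where $0\in\FF^{N-n}$ and $C$ is a
Clifford gate. A gate $U$ on $\HH_n$ is \emph{induced} by a gate
$\widetilde U$ on $\HH_N$ if $\widetilde UE_1=E_2U$ for two encodings
$E_1,E_2$.
\end{definition}

In other words $\widetilde U$ carries one stabilizer code onto another,
and $U$ is its logical action. A composition of encodings is an encoding.

\begin{lemma}\label{lem:induced}
A gate induced by a gate of $\CC_k$, $k\ge2$, belongs to $\CC_k$.
\end{lemma}
\begin{proof}
Absorbing the Clifford gates in $\widetilde U$, we may suppose that
$\widetilde U(\ket0\otimes\psi)=\ket0\otimes U\psi$. For this relation the
statement holds also for $k=1$, since a Pauli gate preserving
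$\ket0\otimes\HH_n$ restricts to a Pauli gate. The gates
$\widetilde U(1\otimes P)\widetilde U^{-1}$ and $UPU^{-1}$ are in the same
relation, and one concludes by induction on $k$.
\end{proof}

For a permutation $\pi$ of $\FF^n$ and a function $f:\FF^n\to\RR/\ZZ$ we
write
\[
P_\pi\ket y=\ket{\pi(y)},\qquad D_f\ket y=\exp(2\pi i f(y))\ket y,\qquad
\delta_af(y)=f(y+a)-f(y).
\]
We say that $f$ has degree $\le k$ if it is killed by all products of
$k+1$ operators $\delta_a$. This is equivalent to $D_f\in\CC_k$. Reading
the coordinates as integers $0,1$, the functions of degree $\le k$ are, up
to a constant, the integral combinations of the
$2^{-j}y_{i_1}\cdots y_{i_m}$ with $i_1<\dots<i_m$ and $j+m-1\le k$
\cite{CGK}. So the functions of degree $\le3$, modulo those of degree
$\le2$, form an $\FF$-vector space of dimension
\begin{equation}\label{eq:sigma}
\sigma(n)=n+\binom n2+\binom n3=\frac{n^3+5n}{6}.
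\end{equation}
Conjugating the $Z^\xi$, one sees that $P_\pi D_f$ is a Clifford gate if
and only if $\pi$ is affine and $f$ has degree $\le2$.

Let now $U\in\CC_3$. The group $Q=U\CC_1U^{-1}\subset\CC_2$ determines $U$
up to a Clifford factor on the right. For $g\in Q$ denote by $1+N_g$ its
image in $\operatorname{Sp}(V)$. Modulo scalars $Q$ is abelian of exponent
two, so that
\begin{equation}\label{eq:N}
N_g^2=0,\qquad N_gN_h=N_hN_g,\qquad \omega(N_gx,x')=\omega(x,N_gx').
\end{equation}
The algebra without unit $I$ generated by the $N_g$ is therefore
nilpotent. Put
\[
V_0=\{x\in V\mid Ix=0\}=(IV)^\perp .
\]
The elements of $Q$ are the gates which commute up to a phase with all of
$Q$; hence $W(x)\in Q$ if and only if $x\in V_0$. The gate $U$ is
\emph{semi-Clifford} if $U=C_1D_fC_2$ with $C_1,C_2\in\CC_2$. Equivalently
\cite{ZCC}, $Q$ contains a maximal abelian subgroup of $\CC_1$, that is,
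$V_0$ contains a Lagrangian subspace.

If $S$ is an $I$-stable isotropic subspace which is not Lagrangian, then
$I$ kills a non-zero vector of $S^\perp/S$. Thus $S$ can be enlarged, one
dimension at a time, to a stable Lagrangian subspace. After multiplying
$U$ on the left by a Clifford gate, we may suppose that $L=0\oplus\FF^n$
is stable. Then $Q$ normalizes the algebra $\mathcal D$ of diagonal
matrices, and $U^{-1}\mathcal DU$ is spanned by $2^n$ commuting Pauli
gates. Multiplying $U$ on the right by a Clifford gate, we get
$U^{-1}\mathcal DU=\mathcal D$, and then
\[
U=D_fP_\pi,\qquad \pi(0)=0 .
\]
This is the theorem of Beigi and Shor; for arguments of this kind see
\cite{PRTC,MSD}.

Since the $UX^tU^{-1}$ are Clifford gates, the conjugates of the
translations by $\pi$ are affine. They form a simply transitive abelian
group of exponent two. Write the element which sends $0$ to $a$ as
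\[
y\mapsto a+y+\Lambda(a)y .
\]
Applying two such maps to $0$ in both orders gives
\begin{equation}\label{eq:sym}
\Lambda(a)b=\Lambda(b)a ,
\end{equation}
so $ab:=\Lambda(a)b$ is a bilinear commutative product. The composition of
the two maps sends $0$ to $a+b+ab$, and comparing linear parts yields
$\Lambda(ab)=\Lambda(a)\Lambda(b)$. The product is thus associative, and
$a^2=0$ because the maps are involutions. This passage from regular
affine groups to algebras is due to \cite{CDS}, and the same algebras
describe the permutation gates in \cite{HRT}.

\begin{definition}
An \emph{alternating algebra} is a finite dimensional commutative
associative $\FF$-algebra $A$ in which $a^2=0$ for all $a$. We denote by
$A^\circ$ the abelian group of exponent two defined on $A$ by
$a\circ b=a+b+ab$, and we put $\partial_af(y)=f(a\circ y)-f(y)$. The
\emph{$\circ$-degree} of $f:A\to\RR/\ZZ$ is defined like the degree, with
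$\partial$ in place of $\delta$. The function $f$ is \emph{admissible} if
every $\partial_af$ has degree $\le2$.
\end{definition}

An alternating algebra is nilpotent. In it one has $a+y=a\circ y\circ ay$
and $ay\circ ay'=a(y+y')$. By induction,
\begin{equation}\label{eq:sum}
a_1+\dots+a_k\ \text{ is the $\circ$-product of the $a_i$ and of the
$a_ia_j$, $i<j$.}
\end{equation}
For a homomorphism $\chi:A^\circ\to\RR/\ZZ$, the same two identities show
that $\delta_a\chi(y)=\chi(a)+\chi(ay)$ has degree $\le1$ in $y$. So a
function of $\circ$-degree $\le1$ has degree $\le2$. If
$\pi:\FF^n\to A^\circ$ is an isomorphism, the conjugates of the Pauli
gates by $D_fP_\pi$ are the operators
\begin{equation}\label{eq:Q}
\ket y\mapsto \exp\bigl(2\pi i(\partial_af(y)+\chi(y))\bigr)\ket{a\circ y},
\qquad a\in A,\quad \chi\text{ of $\circ$-degree}\le1 .
\end{equation}
We have obtained:

\begin{proposition}\label{prop:pair}
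Let $A$ be an alternating algebra with underlying space $\FF^n$ and let
$\pi:\FF^n\to A^\circ$ be an isomorphism. Then $D_fP_\pi\in\CC_3$ if and
only if $f$ is admissible. Every third-level gate is of this form up to
Clifford factors; if $L$ is $I$-stable, a factor on the right suffices.
\end{proposition}

By \eqref{eq:Q}, adding to $f$ a function of $\circ$-degree $\le2$ does
not change $Q$. Such functions can be recognized on generators.

\begin{lemma}\label{lem:gen}
Let $a_1,\dots,a_d$ generate the alternating algebra $A$, and let $f$ be
admissible. If each $\partial_{a_i}f$ has $\circ$-degree $\le1$, then $f$
has $\circ$-degree $\le2$.
\end{lemma}
\begin{proof}
Fix $c\in A$ and put $q=\partial_cf$. Then $q$ has degree $\le2$ and the
$\partial_{a_i}q$ are constant. Let $\beta(u,v)=\delta_u\delta_vq$, a
symmetric biadditive form. The function $\partial_aq$ has degree $\le1$ if
and only if the involution $1+\Lambda(a)$ preserves $\beta$, i.e.\ if and
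only if $\Lambda(a)$ is self-adjoint for $\beta$. These $a$ form a
subalgebra containing the $a_i$, hence all of $A$. It follows that
\[
h(a,y)=q(a\circ y)-q(a)-q(y)+q(0)
\]
is additive in $y$ and, by symmetry, in $a$. The identity
$h(a\circ b,y)+h(a,b)=h(a,b\circ y)+h(b,y)$ now reduces to
$h(ab,y)=h(a,by)$. The radical of $h$ is thus an ideal containing the
$a_i$. So $h=0$, and $q$ has $\circ$-degree $\le1$.
\end{proof}

\section{A family of examples}\label{sec:ex}

Let $F_d$ be the maximal ideal of
$\FF[x_1,\dots,x_d]/(x_1^2,\dots,x_d^2)$. It is the free alternating
algebra on $d$ generators. By a \emph{monomial} we mean one of the $2^d-1$
non-empty products $\mu$ of distinct variables, and we write $|\mu|$ for
its degree. The monomials form a basis, which identifies $F_d$ with
$\FF^{2^d-1}$; the coordinates of $y\in F_d$ are denoted by $y_\mu$.

Define a homomorphism $\pi_d:\FF^{2^d-1}\to F_d^\circ$ by
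\[
1+\pi_d(t)=\prod_\mu(1+t_\mu\mu).
\]
By \eqref{eq:sum} it is onto, hence bijective, and $y=\pi_d(t)$ is
equivalent to
\begin{equation}\label{eq:log}
t_\mu=y_\mu+\sum_{\{\nu,\nu'\}\,:\ \nu\nu'=\mu}y_\nu y_{\nu'}\pmod 2 .
\end{equation}
We regard the $t_\mu$ as a second system of coordinates on $F_d$, and put
\[
\Pi_d=P_{\pi_d}.
\]
By proposition~\ref{prop:pair}, $\Pi_d\in\CC_3$. For $d=2$ this is the
Toffoli gate, and for $d\ge3$ one finds the family of permutations of
\cite{HRT} which are not semi-Clifford.

Three kinds of admissible functions on $F_d$ are at hand. A function of
degree $\le2$ is admissible, because $y\mapsto a\circ y$ is affine. A
function of $\circ$-degree $\le2$ is admissible, because its differences
$\partial_a$ have $\circ$-degree $\le1$. Finally let $\ell$ be a linear
form on $F_d$ vanishing on $F_d^2$, and let $|\ell|$ be its lift to
$\{0,1\}\subset\ZZ$. As $\ell(a\circ y)=\ell(a+y)$, the function
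$\frac18|\ell|$, which has degree $\le3$, satisfies
$\partial_a\frac18|\ell|=\delta_a\frac18|\ell|$. Hence:

\begin{lemma}\label{lem:examples}
Let $q$ have degree $\le2$, let $q^\circ$ have $\circ$-degree $\le2$, and
let $\ell_0,\dots,\ell_d$ be linear forms on $F_d/F_d^2$, possibly zero.
Then
\begin{equation}\label{eq:form}
f=q+q^\circ+\tfrac18\bigl(|\ell_0|+\dots+|\ell_d|\bigr)
\end{equation}
is an admissible function on $F_d$.
\end{lemma}

\section{The algebraic equations on the phase}\label{sec:eq}

These examples exhaust all possibilities:

\begin{theorem}\label{thm:free}
Every admissible function on $F_d$ is of the form \eqref{eq:form}.
\end{theorem}

We shall filter the admissible functions by weight. The leading term of
such a function defines an associative product on a symplectic space, and
the freeness of $F_d$ allows us to remove it. Throughout this section
$A=F_d$.

Let $R=\ZZ[A^\circ]$ be the group ring, with basis $[a]$ and unit $[0]$,
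and put $s(a)=[a]-1$. Then $s(0)=0$ and
\begin{equation}\label{eq:ssq}
s(a)^2=-2s(a).
\end{equation}
We extend functions on $A$ additively to $R$, so that
$f(s(a)r)=(\partial_af)(r)$. A \emph{word} of length $k\ge1$ is a product
$s(a_1)\cdots s(a_k)$ in which the $a_i$ are monomials; its \emph{weight}
is $|a_1|+\dots+|a_k|$. For $w\ge1$ let $R_w$ be the additive span of the
words of weight $\ge w$. The monomials generate $A^\circ$, so $R_1$ is the
augmentation ideal. Moreover $R_vR_w\subset R_{v+w}$ and, by
\eqref{eq:ssq}, $2R_w\subset R_{w+1}$.

\begin{lemma}\label{lem:relation}
Let $f$ be admissible. Then $f(R_{w+1})=0$ for $w$ large enough. Whenever
$f(R_{w+1})=0$, one has
\begin{equation}\label{eq:rel}
f\Bigl(\bigl(s(a)s(b)s(c)+s(ab)s(c)+s(ac)s(b)+s(bc)s(a)\bigr)\,r\Bigr)=0
\end{equation}
for all monomials $a,b,c$ and all words $r$ of weight $w-|a|-|b|-|c|$.
\end{lemma}
\begin{proof}
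Since $\partial_af$ has degree $\le2$, the function $4\partial_af$ is
constant. Since $\partial_af(0)+\partial_af(a)=0$, we get
$8\partial_af=0$, so $f(8R_1)=0$. A word of large weight contains a factor
$s(\mu)^4=-8s(\mu)$, which proves the first assertion.

Write $(a_1,a_2,a_3)=(a,b,c)$ and $a_S=\prod_{i\in S}a_i$, and consider
\[
\kappa=\sum_{J\subset\{1,2,3\}}(-1)^{3-|J|}\Bigl[\sum_{i\in J}a_i\Bigr].
\]
For every $u\in A$ we have
$f(s(u)\kappa)=\delta_a\delta_b\delta_c\partial_uf(0)=0$; thus
$f(R_1\kappa)=0$. By \eqref{eq:sum}, $[\sum_{i\in J}a_i]$ is the product
of the $1+s(a_S)$ over the subsets $S\subset J$ with one or two elements.
Expanding, we find that $\kappa$ is the sum of the products
$\prod_{S\in\mathcal S}s(a_S)$ over the families $\mathcal S$ of such
subsets which cover $\{1,2,3\}$. The four partitions give the terms in
\eqref{eq:rel}. All other families give elements of $R_{|a|+|b|+|c|+1}$.
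\end{proof}

Let $f$ be admissible with $f(R_{w+1})=0$, $w\ge3$. On $R_w$ it takes its
values in $\frac12\ZZ/\ZZ$. We define a symmetric trilinear form
$\tau:A\times A\times A\to\FF$, the \emph{leading form} of $f$ in weight
$w$, by setting on monomials
\[
\tfrac12\tau(a,b,c)=f\bigl(s(a)s(b)s(c)\bigr)\quad\text{if }|a|+|b|+|c|=w,
\]
and $\tau(a,b,c)=0$ otherwise. By \eqref{eq:rel}, the value of $f$ on a
word $s(a)s(b)s(c)s(e)$ of weight $w$ is one half of
$\tau(ab,c,e)+\tau(ac,b,e)+\tau(bc,a,e)$. This expression is therefore
unchanged when $c$ and $e$ are exchanged, which gives
\[
\tau(ac,b,e)+\tau(a,c,be)=\tau(ae,b,c)+\tau(a,e,bc).
\]
For monomials of another total degree both sides vanish. Consequently
\begin{equation}\label{eq:cocycle}
\Phi(a,b,c,e):=\tau(ab,c,e)+\tau(a,b,ce)\quad\text{is totally symmetric.}
\end{equation}

This is an associativity condition. On $B=A\oplus A^*$ consider the
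symplectic form $\Omega((a,\xi),(b,\eta))=\xi(b)+\eta(a)$ and the
commutative product
\begin{equation}\label{eq:bullet}
(a,\xi)\bullet(b,\eta)=\bigl(ab,\ a\eta+b\xi+\tau(a,b,\cdot)\bigr),
\qquad (a\eta)(c):=\eta(ac).
\end{equation}
It is a $T^*$-extension in the sense of \cite{Bo}. For $u_i=(a_i,\xi_i)$
we have
\begin{align*}
\Omega(u_1\bullet u_2,u_3)&=\tau(a_1,a_2,a_3)
  +\sum_{i=1}^3\xi_i\Bigl(\prod_{j\ne i}a_j\Bigr),\\
\Omega(u_1\bullet u_2,u_3\bullet u_4)&=\Phi(a_1,a_2,a_3,a_4)
  +\sum_{i=1}^4\xi_i\Bigl(\prod_{j\ne i}a_j\Bigr).
\end{align*}
Both expressions are totally symmetric. The first shows that
multiplications are self-adjoint. The second is then equal to
$\Omega((u_1\bullet u_2)\bullet u_3,u_4)$, so $\bullet$ is associative.

\begin{lemma}\label{lem:alt}
If $w\ge4$, then $\tau(a,a,\cdot)=0$ for all $a\in A$.
\end{lemma}
\begin{proof}
The expression is additive in $a$, so let $a$ be a monomial. We have
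$(a,\xi)\bullet(a,\xi)=(0,\tau(a,a,\cdot))$. Squares in $B$ thus lie in
$A^*$, and $A^*\bullet A^*=0$; hence the square of any product vanishes.
If $|a|\ge2$, some $(a,\xi)$ is a product, and we are done. If $|a|=1$,
let $b$ be a monomial of degree $w-2$. By \eqref{eq:ssq},
$s(a)^2s(b)=s(a)s(b)^2$, and the last word has weight $2w-3\ge w+1$. So
$\tau(a,a,b)=0$.
\end{proof}

\begin{lemma}\label{lem:cobound}
If $\tau(a,a,\cdot)=0$ for all $a$, there is a symmetric bilinear form
$\beta:A\times A\to\FF$ such that
\begin{equation}\label{eq:cobound}
\tau(a,b,c)=\beta(ab,c)+\beta(ac,b)+\beta(bc,a),
\end{equation}
and such that $\beta(\mu,\nu)=0$ for monomials with $|\mu|+|\nu|\ne w$.
\end{lemma}
\begin{proof}
We look for a Lagrangian subalgebra of $B$ transverse to $A^*$. By
assumption $B$ is an alternating algebra. Since $A$ is free, every
$\eta=(\eta_1,\dots,\eta_d)\in(A^*)^d$ defines a homomorphism
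$j_\eta:A\to B$ with $j_\eta(x_i)=(x_i,\eta_i)$. As $A^*$ is an ideal of
square zero,
\[
j_\eta(\mu)=j_0(\mu)+\Bigl(0,\ \sum_{x_i\mid\mu}(\mu/x_i)\,\eta_i\Bigr).
\]
Multiplications being self-adjoint, $\Omega(j_\eta\nu,j_\eta\nu')$ depends
only on the variables occurring in the two monomials $\nu,\nu'$ taken
together, counted with multiplicity. It vanishes if a variable is
repeated. Indeed, either $\nu=\nu'=x_i$, or both occurrences can be moved
to the same side, where they give a square. If no variable is repeated,
denote it by $\phi_\eta(\nu\nu')$. For $|\mu|\ge2$ we get
\[
\phi_\eta(\mu)=\phi_0(\mu)+\sum_{x_i\mid\mu}\eta_i(\mu/x_i).
\]
Choose $\eta_i(\nu)=\phi_0(x_i\nu)$ when $i$ is smaller than all indices
occurring in $\nu$, and $\eta_i(\nu)=0$ otherwise. Then $\phi_\eta=0$, so
the image of $j_\eta$ is Lagrangian. This means that
$j_\eta(a)=(a,\beta(a,\cdot))$ with $\beta$ symmetric. By
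\eqref{eq:bullet}, the equation $j_\eta(ab)=j_\eta(a)\bullet j_\eta(b)$ is
exactly \eqref{eq:cobound}. As $\tau$ is homogeneous of degree $w$, we may
replace $\beta$ by its component of degree $w$.
\end{proof}

\begin{lemma}\label{lem:step}
If $\tau(a,a,\cdot)=0$ for all $a$, there exist $q$ of degree $\le2$ and
$q^\circ$ of $\circ$-degree $\le2$ such that $f-q-q^\circ$ vanishes on
$R_w$.
\end{lemma}
\begin{proof}
Order the monomials, take $\beta$ as in lemma~\ref{lem:cobound}, lift its
values to $\{0,1\}$ and put
\[
q(y)=\tfrac14\sum_\mu\beta(\mu,\mu)y_\mu
 +\tfrac12\sum_{\mu<\nu}\beta(\mu,\nu)y_\mu y_\nu .
\]
Then $q(y+y')=q(y)+q(y')+\frac12\beta(y,y')$, and $q$ vanishes at $0$ and
at the monomials of degree $\ge w$. Let $a_1,\dots,a_k$ be monomials. The
$\circ$-product of the $a_i$, $i\in J$, is
$\sum_{\emptyset\ne S\subset J}a_S$. Applying $q$ and taking the
alternating sum over $J$, we get
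\[
q\bigl(s(a_1)\cdots s(a_k)\bigr)=q(a_1\cdots a_k)
 +\tfrac12\sum\beta(a_S,a_{S'}),
\]
where the sum is over the unordered pairs of distinct non-empty subsets
with $S\cup S'=\{1,\dots,k\}$. If the weight of the word exceeds $w$,
every term vanishes. If it equals $w$, only disjoint pairs contribute, and
for $k=3$ the result is $\frac12\tau(a_1,a_2,a_3)$.

The admissible function $f-q$ thus vanishes on $R_{w+1}$ and on the words
of weight $w$ and length three. By \eqref{eq:rel} and induction on the
length, it vanishes on all words of weight $w$ and length at least three.

There remain the words $s(\mu)$, $s(\mu)s(\nu)$ with $\mu\ne\nu$, and
$s(\mu)^2$, of weight $w$. To them we attach respectively the functions
$\frac12t_\mu$, $\frac12t_\mu t_\nu$ and $\frac14t_\mu$, which have
$\circ$-degree $\le2$. Each takes the value $\frac12$ on its own word and
vanishes on all other words of weight $\ge w$. A suitable sum of them is
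the required $q^\circ$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:free}]
By lemmas \ref{lem:relation}, \ref{lem:alt} and \ref{lem:step}, and
descending induction on $w$, we may suppose that $f(R_4)=0$. The leading
form $\tau$ in weight three is then a form on $A/A^2$. The bilinear form
$b(u,v)=\tau(u,u,v)$ is symmetric, because
$s(x_i)^2s(x_j)=s(x_i)s(x_j)^2$.

A symmetric bilinear form over $\FF$ which is not alternating can be
diagonalized, and an alternating one ceases to be so when $\ell\otimes\ell$
is added to it, for any $\ell\ne0$. Hence
$b=\sum_{j=0}^d\ell_j\otimes\ell_j$. (This is the factorization of
\cite{Le}, used in \cite{CH} to separate the $T$ gates in a diagonal
circuit.) Now
\[
\tfrac18|\ell|\bigl(s(a_1)\cdots s(a_k)\bigr)
 =\tfrac18(-2)^{k-1}|\ell(a_1)|\cdots|\ell(a_k)| ,
\]
so $\frac18|\ell|$ vanishes on $R_4$ and has leading form
$\ell\otimes\ell\otimes\ell$. After subtracting $\frac18\sum_j|\ell_j|$
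from $f$ we have $b=0$, and lemma~\ref{lem:step} applies with $w=3$. What
is left vanishes on $R_3\supset R_1^3$, and so has $\circ$-degree $\le2$.
\end{proof}

\section{The situation for an arbitrary third-level gate}\label{sec:main}

We can now describe the third level.

\begin{theorem}\label{thm:main}
For a gate $U$ on $n$ qubits the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $U$ belongs to the third level of the Clifford hierarchy.
\item $U=C_1D_fP_\pi C_2$, where $C_1,C_2$ are Clifford gates,
$\rho:F_n\to A$ is a homomorphism onto an algebra with underlying space
$\FF^n$, $\pi:\FF^n\to A^\circ$ is an isomorphism, and the pull-back
$\rho^*f$ is of the form \eqref{eq:form}.
\item $U$ is induced by $\Pi_n\otimes T^{\otimes(n+1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i), and write $U=C_1D_fP_\pi C_2$ as in
proposition~\ref{prop:pair}. Let $\rho$ send $x_1,\dots,x_n$ to a basis of
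$A$. Since $\rho$ respects both $+$ and $\circ$, the function $\rho^*f$ is
admissible, and theorem~\ref{thm:free} gives (ii).

Assume (ii). The factors $C_1,C_2$ can be absorbed in the encodings, so
let $U=D_fP_\pi$. Put $N=2^n-1$. Any linear surjection
$\varrho:\FF^N\to\FF^n$ defines an encoding
\[
E_\varrho\ket y=2^{(n-N)/2}\sum_{\varrho(z)=y}\ket z ;
\]
one applies Hadamard gates to the $N-n$ added qubits and then a linear
change of coordinates. Both $\rho$ and $\rho'=\pi^{-1}\rho\,\pi_n$ are
linear surjections, the second because $\rho$ is a homomorphism
$F_n^\circ\to A^\circ$. From $\Pi_nE_{\rho'}=E_\rho P_\pi$ and
$D_{\rho^*f}E_\rho=E_\rho D_f$ we obtain
\[
D_{\rho^*f}\,\Pi_nE_{\rho'}=E_\rho U .
\]
Write $\rho^*f=q+q^\circ+\theta$ with $\theta=\frac18\sum_j|\ell_j|$. The
function $q'=\pi_n^*q^\circ$ has degree $\le2$, so $D_q$ and $D_{q'}$ are
Clifford gates, and the last equation becomes
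\[
D_\theta\Pi_n\,D_{q'}E_{\rho'}=D_q^{-1}E_\rho\,U .
\]
Finally consider the encoding
$E\ket z=\ket z\otimes\ket{\ell_0(z),\dots,\ell_n(z)}$. By \eqref{eq:log},
$\pi_n$ does not change the coordinates of degree one, so
$\ell_j(\pi_n(t))=\ell_j(t)$ and
$(\Pi_n\otimes T^{\otimes(n+1)})E=ED_\theta\Pi_n$. Therefore
\[
\bigl(\Pi_n\otimes T^{\otimes(n+1)}\bigr)\,\bigl(ED_{q'}E_{\rho'}\bigr)
 =\bigl(ED_q^{-1}E_\rho\bigr)\,U ,
\]
which is (iii).

A tensor product of third-level gates is in the third level, so (iii)
implies (i) by lemma~\ref{lem:induced}.
\end{proof}

One consequence is a bound, independent of $n$, on the two factors in the
theorem of Beigi and Shor. The coordinates of $\pi^{-1}$ are homomorphisms
on $A^\circ$, hence quadratic. By \eqref{eq:log}, $t_\mu$ is a sum modulo
two of terms $m_i$ of degree $\le2$. So $\frac12t_\mu t_\nu$ has degree
$\le4$, and the same holds for
$\frac14t_\mu=\frac14\sum m_i-\frac12\sum_{i<j}m_im_j$. Thus every
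function \eqref{eq:form} has degree $\le4$. As $\rho$ is a linear
surjection, we get:

\begin{corollary}
Every third-level gate can be written $C_1DP_\pi C_2$, where $C_1,C_2$ are
Clifford gates, $\pi^{-1}$ is a quadratic map and $D$ is a diagonal gate
of the fourth level.
\end{corollary}

\section{The level of the inverse}\label{sec:inv}

Let $U\in\CC_3$, with $Q$, $I$ and $V_0$ as in section~\ref{sec:def}. We
claim that, for $j\ge1$,
\[
U^{-1}W(x)U\in\CC_j\iff I^jx=0 .
\]
For $j=1$ this is the description of $V_0$. A gate $G$ lies in $\CC_{j+1}$
if and only if all $GPG^{-1}P^{-1}$, $P\in\CC_1$, lie in $\CC_j$. For
$G=U^{-1}W(x)U$ this commutator is a multiple of $U^{-1}W(N_gx)U$, where
$g=UPU^{-1}$, and the claim follows by induction. Observe also that
$I^2=0$ means $V_0^\perp\subset V_0$, which holds exactly when $V_0$
contains a Lagrangian subspace. Hence:

\begin{lemma}\label{lem:inverse}
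For $k\ge2$, $U^{-1}\in\CC_k$ if and only if $I^{k-1}=0$. In particular
$U$ is semi-Clifford if and only if $U^{-1}\in\CC_3$.
\end{lemma}

To bound the nilpotency of $I$ we need a version of \eqref{eq:sym} on the
whole of $V$. For each $g\in Q$ choose $v_g\in V$ such that
\[
gW(z)g^{-1}=(-1)^{\omega(v_g,z)}W(z)\qquad\text{for all }z\in V_0 .
\]
The map $g\mapsto v_g$ defines a homomorphism $Q\to V/IV=V_0^*$. It is
onto, because no $W(z)$ with $z\ne0$ commutes with all of $Q$.

\begin{lemma}\label{lem:symV}
For all $g,h\in Q$ one has $N_gv_h\equiv N_hv_g$ modulo $I^2V$.
\end{lemma}
\begin{proof}
Let $x\in(I^2V)^\perp$, so that $I^2x=0$. Write $gW(x)g^{-1}=P_gW(x)$,
where $P_g$ is a multiple of $W(N_gx)$ and $N_gx\in V_0$. Then
\[
(gh)W(x)(gh)^{-1}=(-1)^{\omega(v_g,N_hx)}P_hP_gW(x).
\]
The left hand side is symmetric in $g$ and $h$. The gates $P_g$ and $P_h$
commute, since $\omega(N_gx,N_hx)=\omega(x,N_gN_hx)=0$. Therefore
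$\omega(v_g,N_hx)=\omega(v_h,N_gx)$, that is, $N_hv_g+N_gv_h$ is
orthogonal to $x$.
\end{proof}

\begin{theorem}\label{thm:inverse}
Let $k\ge3$. The inverses of all third-level gates on $n$ qubits belong to
$\CC_k$ if and only if $n<2^k-1$.
\end{theorem}
\begin{proof}
Suppose that $U^{-1}\notin\CC_k$, and define $m\ge k+1\ge4$ by
$I^{m-2}\ne0$ and $I^{m-1}=0$. Put
\[
\Psi(g_1,\dots,g_m)=\omega(N_{g_3}\cdots N_{g_m}v_{g_1},v_{g_2}).
\]
By \eqref{eq:N}, $\Psi$ is symmetric in $g_1,g_2$ and in $g_3,\dots,g_m$.
By lemma~\ref{lem:symV} it is symmetric in $g_1,g_3$. So it is totally
symmetric, and as $N_g^2=0$ it vanishes when two arguments coincide. Since
the $v_g$ cover $V/IV$, we can choose $g_1,\dots,g_m$ with $\Psi=1$.

For a non-empty proper subset $J\subset\{1,\dots,m\}$ with least element
$j$, let $u_J=\bigl(\prod_{i\in J\setminus\{j\}}N_{g_i}\bigr)v_{g_j}$. If
$|J|+|J'|>m$, then $\omega(u_J,u_{J'})=0$. If $|J|+|J'|=m$, then
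$\omega(u_J,u_{J'})$ is a value of $\Psi$, equal to $1$ exactly when $J'$
is the complement of $J$. It follows that the $u_J$ are linearly
independent: in a relation, take a set $J$ of least cardinality which
occurs, and pair with the vector attached to its complement. Thus
$2n\ge2^m-2$, and $n\ge2^k-1$.

Conversely, for $U=\Pi_k$ the group $Q$ contains the gates
$\ket y\mapsto\ket{x_i\circ y}$, which conjugate $X^a$ to $X^{a+x_ia}$.
Since $x_1\cdots x_k\ne0$ we have $I^{k-1}\ne0$, and this persists when
$\Pi_k$ is tensored with an identity.
\end{proof}

The fact that $\Pi_k^{-1}\notin\CC_k$, and a lower bound on the number of
qubits for permutation gates, are due to \cite{HRT}. For $k=3$ one
recovers the theorem of \cite{WZ} that third-level gates on at most six
qubits are semi-Clifford. Note also that the inverse of an induced gate is
induced by the inverse. By lemma~\ref{lem:induced}, the $\Pi_n$ in
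theorem~\ref{thm:main} can therefore not be replaced by tensor products of
gates taken from a fixed finite set of third-level gates.

\section{Enumeration of third-level gates}\label{sec:count}

Up to phase there are $2^{n^2+2n}\prod_{i=1}^n(4^i-1)$ Clifford gates, and
this is the number of third-level gates with a given group $Q$. It remains
to count the groups $Q$. We denote by $\lambda_n=\prod_{i=1}^n(2^i+1)$ the
number of Lagrangian subspaces of $V$. All implied constants below are
absolute.

Let $S$ be a maximal isotropic subspace of $V_0$ and let $d=\dim S$. We
call $r=n-d$ the \emph{defect} of $Q$; it is zero exactly for
semi-Clifford gates. By maximality $V_0\cap S^\perp=S$, that is,
\begin{equation}\label{eq:span}
IV+S=S^\perp .
\end{equation}
After a Clifford conjugation, $S$ corresponds to the one-qubit gates
$Z_1,\dots,Z_d$. These lie in $Q$, so we can choose $U$, without changing
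$Q$, in such a way that it commutes with them. We then put
$g_i=UX_iU^{-1}$ for $i\le d$. The $g_i$ are commuting involutions in $Q$,
and $g_i$ anticommutes with $Z_i$ and commutes with the other $Z_j$,
$j\le d$. We give two estimates, useful for small and for large defect
respectively.

\begin{lemma}\label{lem:small}
The number of groups $Q$ of defect $r\ge1$ is at most
$\lambda_n2^{\sigma(n-r)+O(r^2n)}$.
\end{lemma}
\begin{proof}
There are at most $\lambda_n2^{nr}$ subspaces $S$, so we fix $S$ and
normalize as above. With $t\in\FF^d$, and $\varepsilon_i$ the basis
vectors of $\FF^d$,
\[
U=\sum_t\ket t\bra t\otimes U_t,\qquad
g_i=\sum_t\ket{t+\varepsilon_i}\bra t\otimes K_i(t),\qquad
K_i(t)=U_{t+\varepsilon_i}U_t^{-1}.
\]
By lemma~\ref{lem:induced}, $U_0$ is a third-level gate on $r$ qubits.
Similarly $K_i(0)$, which is induced by $X_ig_i$, is a Clifford gate. Up
to phase there are $2^{O(r^2)}$ choices for each $K_i(0)$. There are
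$2^{O(r^3)}$ for $U_0$, which is determined by the $2r$ Clifford
involutions into which it conjugates the one-qubit gates $X$ and $Z$.

Write $\overline x$ for the class of $x\in S^\perp$ in $S^\perp/S$, the
symplectic space of the last $r$ qubits. Let $e_j\in V$ correspond to
$X_j$, and put $p_{ij}=\overline{N_{g_i}e_j}$ for $i,j\le d$. Applying
$g_iX^t=(g_iX^tg_i^{-1})g_i$ to $\ket0\otimes\psi$ shows that $K_i(t)$ is
a multiple of $W(\sum_jt_jp_{ij})K_i(0)$. So $U_0$, the $K_i(0)$ and the
$p_{ij}$ determine each $U_t$ up to phase.

By \eqref{eq:span} there are $h_\alpha\in Q$ and $u_\alpha\in V$,
$1\le\alpha\le2r$, such that the $\overline{N_{h_\alpha}u_\alpha}$ form a
basis of $S^\perp/S$. By \eqref{eq:N},
\[
\omega\bigl(p_{ij},\overline{N_{h_\alpha}u_\alpha}\bigr)
 =\omega\bigl(\overline{N_{h_\alpha}e_j},\overline{N_{g_i}u_\alpha}\bigr).
\]
All the $p_{ij}$ are thus determined by $2r(2d+1)$ vectors of $S^\perp/S$,
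which leaves $2^{O(r^2n)}$ possibilities.

Finally, suppose that $U$ and $U'$ have the same blocks up to phases, so
that $U'=D_fU=UD_f$ with $f$ a function of $t$. The gates
$D_fg_iD_f^{-1}g_i^{-1}=D_{-\delta_{\varepsilon_i}f}$ are Clifford gates,
so $f$ has degree $\le3$. Moreover $U'\CC_1U'^{-1}$ depends only on $f$
modulo functions of degree $\le2$. By \eqref{eq:sigma} this leaves at most
$2^{\sigma(d)}$ groups.
\end{proof}

\begin{lemma}\label{lem:invol}
At most $(k+1)6^k2^{k^2/2}$ elements of $\operatorname{Sp}(\FF^{2k})$ have
square one and preserve a given complete isotropic flag.
\end{lemma}
\begin{proof}
These elements are the $1+N$ with $N$ self-adjoint, of square zero and
preserving the flag. Let $c_k(m)$ be the number of such $N$ of rank $m$;
it vanishes unless $0\le m\le k$. The map $N$ kills the first vector $z$
of the flag and induces a map $N'$ of the same kind on $z^\perp/z$. The
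symmetric matrix of $\omega(N\cdot,\cdot)$ on $\FF^{2k}/z$ is obtained
from that of $N'$ by bordering it with a vector $p\in z^\perp/z$ and a
scalar, and $N^2=0$ forces $N'p=0$. The rank increases by at most one if
$p\in\operatorname{Im}N'$, and by two otherwise. Hence
\[
c_k(m)\le2\bigl(2^mc_{k-1}(m)+2^{m-1}c_{k-1}(m-1)+2^{2k-m}c_{k-1}(m-2)\bigr).
\]
Induction on $k$ gives $c_k(m)\le6^k2^{km-m^2/2}\le6^k2^{k^2/2}$.
\end{proof}

\begin{lemma}\label{lem:large}
The number of groups $Q$ of defect $r$ is at most
$2^{(n^3-r^3)/6+O(n^2)}$.
\end{lemma}
\begin{proof}
The subspace $S$ belongs to an $I$-stable complete isotropic flag. There
are $2^{O(n^2)}$ flags, so we may suppose that it is the one given by
$Z_1,\dots,Z_n$.

The gate $g_i$ preserves the subspace where the first $i-1$ qubits are in
the state $\ket0$. It induces there a Clifford involution on $k=n-i+1$
qubits which preserves the standard flag. By lemma~\ref{lem:invol} there
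are at most $2^{k^2/2+O(k)}$ such gates. Now $g_i$ commutes with
$g_1,\dots,g_{i-1}$, and the images of this subspace under their products
span $\HH_n$. So $g_i$ is determined by its restriction and by
$g_1,\dots,g_{i-1}$. Summing the exponents over $r<k\le n$, we find at
most $2^{(n^3-r^3)/6+O(n^2)}$ sequences $(g_1,\dots,g_d)$.

It remains to see that this sequence determines $Q$. By
proposition~\ref{prop:pair}, $Q$ has the form \eqref{eq:Q} for some $A$
and $f$. Let $y\mapsto a_i\circ y$ be the permutation underlying $g_i$.
The gate $Z^\xi$ commutes up to sign with $Q$ if and only if $\xi$
vanishes on $A^2$. Since $V_0\cap L=S$, the subspace $A^2$ is defined by
the vanishing of the first $d$ coordinates. These coordinates of $a_i$
form the vector $\varepsilon_i$. So the $a_i$ span $A/A^2$ and generate
the nilpotent algebra $A$. The $g_i$ determine the $a_i$ and the
$\Lambda(a_i)$, hence the product of $A$. They also determine the
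$\partial_{a_i}f$ modulo functions of $\circ$-degree $\le1$. By
lemma~\ref{lem:gen} they determine $f$ modulo functions of $\circ$-degree
$\le2$, hence $Q$.
\end{proof}

We now add up. From \eqref{eq:sigma} one gets
$\sigma(n)-\sigma(n-r)\ge r(n-r)^2/2\ge rn^2/2-r^2n$. So the bound in
lemma~\ref{lem:small} is at most
$\lambda_n2^{\sigma(n)}2^{-rn^2/2+Cr^2n}$ for some constant $C$. We use it
for $1\le r\le n/(4C)$; in this range the last exponent is at most
$-n^2/2$ as soon as $r\ge2$. For $r>n/(4C)$, lemma~\ref{lem:large} gives
at most $2^{\sigma(n)-cn^3+O(n^2)}$ groups, with $c>0$. Altogether the
number of groups of positive defect is at most
\[
\lambda_n2^{\sigma(n)}\,2^{-n^2/2+O(n)} .
\]

The groups with $L\subset V_0$ are the $D_f\CC_1D_f^{-1}$, where $f$ has
degree $\le3$ and is taken modulo functions of degree $\le2$. There are
thus exactly $\lambda_n2^{\sigma(n)}$ pairs formed by a group $Q$ and a
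Lagrangian subspace of its $V_0$. Two pairs have the same group only if
$\dim V_0>n$. For $L\subset V_0$ this means that $\delta_af$ has degree
$\le1$ for some $a\ne0$. The class of $f$ then comes from
$\FF^n/\langle a\rangle$, so there are at most $2^{n+\sigma(n-1)}$ such
classes, a proportion at most $2^{-n^2/2+O(n)}$ of the total. Hence:

\begin{theorem}\label{thm:count}
The number of third-level gates on $n$ qubits, counted up to phase, is
\[
(1+\epsilon_n)\;2^{(n^3+6n^2+17n)/6}\prod_{i=1}^n(2^i+1)(4^i-1),
\qquad |\epsilon_n|\le2^{-n^2/2+O(n)} .
\]
The proportion of these gates which are not semi-Clifford is at most
$2^{-n^2/2+O(n)}$.
\end{theorem}

\end{document}
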